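\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\widetilde{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp apertures and angular integrability]
{Sharp apertures for the regular set of Navier--Stokes solutions with angularly integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a suitable weak solution of the Navier--Stokes equation whose datum has size $\e$ in the norm $\||x|^{1-3/p}u_0\|_{L^p_{|x|}L^{\p}_\theta}$, where $p>1$ and $\max(2,p')\le\p\le 2p'$. We prove that $u$ is regular wherever $\e(1+|x|/\sqrt t)^{1/p+2/\p-1}$ is small, and that this quantity bounds $\sqrt t\,|u|$ there. This improves a theorem of D'Ancona and Luc\`a, and it includes norms that do not control the local energy. The region is optimal for the pointwise bound. It is also optimal for regularity, unless no rapidly decaying datum produces a singularity. For data of any size we cover the singular set, with a bound of Hausdorff content type. When $\p>\max(2,p')$ the norm may be large, provided the heat flow is small on one paraboloid. The main tool is a regularity criterion for data in a weighted Besov space of the endpoint type $B^{-1+2/q}_{q,2}$.
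\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns suitable weak solutions (Definition \ref{def:sws}) of the problem
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_t u+(u\cdot\nabla)u-\Delta u&=&-\nabla P\\
\nabla\cdot u&=&0\\
u(0,x)&=&u_0(x)
\end{array}\right.
\end{equation}
on $\R^+\times\R^3$. The datum $u_0$ is always divergence free and in $L^2(\R^3)$, but no constant in our results depends on $\|u_0\|_{L^2}$. A point is \emph{regular} if $u$ is essentially bounded near it, and \emph{singular} otherwise. A set is regular if it contains no singular point.

By Theorem D of Caffarelli, Kohn and Nirenberg \cite{CKN}, if $\||x|^{-1/2}u_0\|_{L^2}$ is small then the paraboloid
\[
\Pi_\alpha:=\{(t,x)\in\R^+\times\R^3 : |x|^2<\alpha t\}
\]
is regular for some small aperture $\alpha$. D'Ancona and Luc\`a found that the aperture grows when the datum is smaller or has more angular integrability. They used the mixed norms
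\[
\|f\|_{L^p_{|x|}L^{\p}_\theta}:=\Big(\int_0^\infty\|f(\rho\,\cdot)\|^p_{L^{\p}(\mathbb S^2)}\rho^2d\rho\Big)^{1/p}
\]
(with a supremum if $p=\infty$) and the quantity
\[
[u_0]_{\p}:=\||x|^{-2/\p}u_0\|_{L^{\p/2}_{|x|}L^{\p}_\theta}^{\p/2-1}\,\||x|^{-1/\p}u_0\|_{L^{\p}}^{2-\p/2}.
\]
Let $\theta_1:=(\frac{2\p-4}{4-\p})^{1-\p/4}$ and $\theta_2:=(\frac{2\p-4}{4-\p})^{1-\p/2}$, with $\theta_1=0$, $\theta_2=1$ for $\p=2$.

\begin{theorem}[D'Ancona--Luc\`a \cite{DL}]\label{thm:DL}
There is an absolute $\delta>0$ such that, if $\p\in[2,4)$, $M>1$ and
\begin{equation}\label{DLhyp}
\theta_1[u_0]_{\p}\le\delta,\qquad \theta_2[u_0]_{\p}\le\delta e^{-4M^2},
\end{equation}
then $\Pi_{M\delta}$ is regular for every suitable weak solution with datum $u_0$.
\end{theorem}

Related results, including perturbations of large solutions, are in \cite{DL2}. The widest paraboloid we know of is due to Kang, Miura and Tsai \cite{KMT1}. They proved that $\Pi_{c\e^{-4}}$ is regular if $\sup_r r^{-1}\int_{|x|<r}|u_0|^2\le\e^2$ and $\e$ is small. For large data, regularity in paraboloids for short or long times is studied in \cite{BKT,KMT1,KMT2}. These results start from a bound on the local energy of $u_0$.

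Our first result is a criterion that needs no such bound. Let $\omega(x):=(1+|x|^2)^{-1}$ and $L^q_\omega:=L^q(\R^3,\omega\,dx)$. Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. We set $\|f\|_{\B_2}:=\|f\|_{L^2_\omega}$ and
\[
\|f\|_{\B_q}^2:=\|\Delta_0f\|_{L^2_\omega}^2+\sum_{j\ge1}\big(2^{-j(1-2/q)}\|\Delta_jf\|_{L^q_\omega}\big)^2,\qquad 2<q<\infty .
\]

\begin{theorem}\label{thm:crit}
For each $q\in[2,\infty)$ there are $\delta_q,C_q>0$ with the following property. If $u$ is a suitable weak solution, $0<\e\le\delta_q$ and $\|u_0\|_{\B_q}\le\e$, then $|u|\le C_q\e$ a.e.\ on $(\frac78,\frac98)\times B(0,\frac12)$.
\end{theorem}

The case $q=2$ is essentially known, see the a priori bounds of \cite{BKT,FL,KMT1}. For $q>2$ we follow Calder\'on \cite{Cal} and split the datum. We do so by truncating its dyadic pieces, as in \cite{AB,Bar,Pop}; a splitting in weighted Lebesgue spaces appears in \cite{Lem}. Popkin \cite{Pop} reaches in this way every Besov regularity $s>-1+2/q$. At the endpoint $s=-1+2/q$ the truncated part is only critical. It is controlled in $\dot B^{-1}_{\infty,2}$, where \eqref{NS} is ill posed \cite{Wang}. We therefore truncate the nonlinear term as well. This gives an approximate solution in $L^2_tL^\infty_x$, with an error that the energy estimate can absorb.

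We now return to angular integrability. Write $p'=p/(p-1)$ and
\[
\|f\|_{p,\p}:=\||x|^{1-3/p}f\|_{L^p_{|x|}L^{\p}_\theta},\qquad
\sigma:=\frac1p+\frac2{\p}-1,\qquad m:=\max(p,\p).
\]
This norm is invariant under the scaling $u_0\mapsto ru_0(r\,\cdot)$ of \eqref{NS}. We call $(p,\p)$ \emph{admissible} if
\begin{equation}\label{adm}
1<p\le\infty,\qquad \max(2,p')\le\p\le2p' .
\end{equation}
The upper bound says that $\sigma\ge0$, and larger $\p$ reduce to $\p=2p'$ by H\"older's inequality. For $p<\infty$ the lower bound says exactly that $\sigma m\le1$. Finally, let
\[
A_n:=\{(t,x): 2^n\le\sqrt t+|x|<2^{n+1}\},\qquad n\in\mathbb Z .
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $(p,\p)$ be admissible, let $\e>0$, and let $u$ be a suitable weak solution with $\|u_0\|_{p,\p}\le\e$.
\begin{enumerate}
\item There are $\delta,C>0$, depending only on $p$, such that the set of points with
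\begin{equation}\label{region}
\e\Big(1+\frac{|x|}{\sqrt t}\Big)^{\sigma}\le\delta
\end{equation}
is regular, and a.e.\ in this set
\begin{equation}\label{pointwise}
|u(t,x)|\le\frac{C\e}{\sqrt t}\Big(1+\frac{|x|}{\sqrt t}\Big)^{\sigma}.
\end{equation}
\item If $\sigma>0$, then, whatever the size of $\e$, the singular set is contained in
\[
\bigcup_{n\in\mathcal N}A_n\ \cup\ \bigcup_i\ (0,r_i^2]\times B(x_i,r_i),
\]
where $0<r_i\le|x_i|/2$ and, for some $C'=C'(p,\p)$,
\begin{equation}\label{cover}
\#\mathcal N\le C'\e^p,\qquad \sum_i\Big(\frac{r_i}{|x_i|}\Big)^{\sigma m}\le C'\e^m .
\end{equation}
\end{enumerate}
\end{theorem}

For small $\e$, part (1) gives the aperture $(c/\e)^{2/\sigma}$, and the whole half space when $\sigma=0$. Part (2) shows that the regular set is much larger than a paraboloid. Indeed $\mathcal N$ is then empty, so $u$ is regular for \emph{all} $t>0$ along every ray from the origin, except for a set of directions whose $\sigma m$-dimensional Hausdorff content is $O(\e^m)$.

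Since $\|u_0\|_{2,\p}\le[u_0]_{\p}$, the case $p=2$ contains the following improvement of Theorem \ref{thm:DL}.

\begin{corollary}\label{cor}
There is an absolute $\delta>0$ such that, if $\p\in[2,4)$, $0<\e\le\delta$ and $[u_0]_{\p}\le\e$, then $\Pi_\alpha$ is regular with
\[
\alpha=(\delta/\e)^{4\p/(4-\p)} .
\]
In particular, with this $\delta$, \eqref{DLhyp} gives the aperture $e^{16M^2}$ in place of $M\delta$.
\end{corollary}

For $\p=2$ this is the aperture of \cite{KMT1}. More generally, when $p\ge2$ the proof of Theorem \ref{thm:main} uses only the case $q=2$ of Theorem \ref{thm:crit}. In that range part (1) is within reach of the method of \cite{KMT1}, although we have not found it stated. When $p<2$ there is no such reduction. For example, if $0\ne\psi\in C^\infty_c(\R)$ and $\frac12<\gamma<\frac1p$, the fields $h^{-\gamma}\psi(\frac{|x|-1}h)(-x_2,x_1,0)$ tend to zero in $\|\cdot\|_{p,\p}$ as $h\to0$, while their local energy tends to infinity.

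The case $q>2$ also allows us to remove the smallness of the norm. The next theorem applies in particular to data with arbitrarily large $[u_0]_{\p}$, $2<\p<4$.

\begin{theorem}\label{thm:large}
Let $(p,\p)$ be admissible with $\p>\max(2,p')$. For all $A,\alpha>0$ there is $\kappa>0$ such that, if
\[
\|u_0\|_{p,\p}\le A\qquad\text{and}\qquad |e^{t\Delta}u_0(x)|\le\kappa\,t^{-1/2}\ \text{ on }\Pi_1,
\]
then $\Pi_\alpha$ is regular for every suitable weak solution with datum $u_0$.
\end{theorem}

Our last result describes what cannot be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $K>0$ there is $C_K$ with the following property. For each $\alpha\ge1$ there is a global smooth solution of finite energy such that $\sqrt t\,|u|>K$ at a point of $\Pi_\alpha$, and
\begin{equation}\label{sharp}
\|u_0\|_{p,\p}\le C_K\alpha^{-\sigma/2},\qquad [u_0]_{\p}\le C_K\alpha^{-(4-\p)/(4\p)}
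\end{equation}
for all admissible pairs and all $\p\in[2,4)$, respectively.
\item Suppose that some suitable weak solution with datum bounded by $C(1+|x|)^{-3}$ has a singular point. Then for each $\alpha\ge1$ there is a suitable weak solution with a singular point in $\Pi_\alpha$ that satisfies \eqref{sharp}, with a constant independent of $\alpha$.
\item If $1\le p,\p\le\infty$ and $\sigma>1$, there are global smooth solutions $u^n$ of finite energy with $\|u^n_0\|_{p,\p}\to0$ and $|u^n(1,0)|\to\infty$.
\end{enumerate}
\end{theorem}

Thus the region \eqref{region} is optimal for the bound $|u|\le K/\sqrt t$, up to the value of $\delta$. If $\sigma>0$ and mere regularity held with $\delta$ replaced by a function tending to infinity as $\e\to0$, then all Schwartz data would have globally regular solutions.

We do not obtain a complete classification of the exponents. Part (3) shows that some lower bound on them is necessary. Remark \ref{rem:split} shows that for $\p<\max(2,p')$ the norm controls no splitting into a critical part and a part of bounded local energy. Whether Theorem \ref{thm:main}(1) actually fails when $\p<\max(2,p')$ and $\sigma\le1$ remains open. The corner $(p,\p)=(1,\infty)$ is not treated here.

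Section \ref{sec:prelim} contains definitions and linear estimates. Sections \ref{sec:crit}--\ref{sec:sharp} prove the four theorems in the order in which they were stated.

\section{Preliminaries}\label{sec:prelim}

We denote by $R_j$ the Riesz transforms and by $\PP$ the Leray projection. For a matrix field $F$ we write $R\otimes R\,F=\sum R_iR_jF_{ij}$. The notation $X\lesssim Y$ means $X\le CY$.

\begin{definition}[\cite{CKN,DL}]\label{def:sws}
A \emph{suitable weak solution} is a distributional solution of \eqref{NS}, with $P=R\otimes R\,(u\otimes u)$, such that $u:[0,\infty)\to L^2$ is bounded and weakly continuous, $u(0)=u_0$, $\nabla u\in L^2(\R^+\times\R^3)$, and
\begin{equation}\label{LEI}
\Big[\int|u|^2\phi\Big]_0^t+2\int_0^t\!\!\int|\nabla u|^2\phi\le\int_0^t\!\!\int|u|^2(\phi_t+\Delta\phi)+(|u|^2+2P)u\cdot\nabla\phi
\end{equation}
for all $t>0$ and all $0\le\phi\in C_c^\infty([0,\infty)\times\R^3)$.
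\end{definition}

This class is invariant under scaling and spatial translations. We use the one-scale criterion of \cite[Proposition 1]{CKN} in the quantitative form recorded in \cite[Lemma 2.3]{KMT2}.

\begin{lemma}\label{lem:CKN}
There are absolute constants $\e^*,C^*>0$ with the following property. If $u$ is a suitable weak solution, $P_0(t)$ is bounded, $\e\le\e^*$ and
\[
\int_{1/8}^{9/8}\int_{B(0,1)}|u|^3+|P-P_0(t)|^{3/2}\le\e^3,
\]
then $|u|\le C^*\e$ a.e.\ on $(\frac78,\frac98)\times B(0,\frac12)$.
\end{lemma}

For $1<r<\infty$ and $0\le2\beta r<3$ the weight $\omega^{\beta r}$ is in the Muckenhoupt class $A_r$. Hence \cite[Chapter V]{Stein}
\begin{equation}\label{Riesz}
\|\omega^\beta R\otimes R\,F\|_{L^r}\lesssim\|\omega^\beta F\|_{L^r}.
\end{equation}

We have $\sum_{j\ge0}\Delta_j=\mathrm{Id}$. The symbol of $\Delta_0$ is supported in $|\xi|\le2$. For $j\ge1$ the symbols of $\Delta_j$ are dilates of one smooth function and are supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Let $\tD_j$ be similar multipliers, with slightly larger supports, such that $\tD_j\Delta_j=\Delta_j$. We put $k_j(x):=2^{3j}(1+2^j|x|)^{-4}$.

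\begin{lemma}\label{lem:LP}
Let $X=L^\infty$ or $X=L^q_\omega$, $1\le q<\infty$, and let $0\le t\le2$. The $\Delta_j$ are uniformly bounded on $X$, and the operators
\[
e^{t\Delta}\tD_j\PP\quad(j\ge1),\qquad 2^{-j}e^{t\Delta}\tD_j\PP\nabla\cdot{}\quad(j\ge0)
\]
have norm $\lesssim e^{-c4^jt}$ on $X$. Moreover
\begin{equation}\label{orth}
\Big\|\sum_{j\ge1}\tD_j\PP g_j\Big\|^2_{L^2_\omega}\lesssim\sum_{j\ge1}\|g_j\|_{L^2_\omega}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\Delta_j$ is $O(k_j)$, and the other kernels are $O(e^{-c4^jt}k_j)$. For $j\ge1$ this follows by rescaling and integration by parts. For $j=0$ it holds because the symbol is a test function times a function homogeneous of degree one and smooth away from the origin.

By Jensen's inequality it remains to check that $k_j*\omega\lesssim\omega$. This is clear for $|x|\le1$. For $|x|>1$, use $\omega(y)\lesssim\omega(x)$ where $|y|\ge|x|/2$. On the remaining ball, use $k_j(x-y)\lesssim|x|^{-3}$ and $\int_{|y|<|x|}\omega\lesssim|x|$.

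Let $M_j$ be the symbol of $\tD_j\PP$. By duality and Plancherel's theorem, \eqref{orth} is equivalent to $\sum_j\|M_jh\|_{H^1}^2\lesssim\|h\|^2_{H^1}$. This holds because $\sum_{j\ge1}(|M_j|^2+|\nabla M_j|^2)$ is bounded.
\end{proof}

Let $S_\rho$ be the sphere $|x|=\rho$ with its surface measure, and set
\[
N_{a,b}(f):=\big\|\,\|f\|_{L^b(S_\rho)}\big\|_{L^a((0,\infty),d\rho)} .
\]
Then $N_{a,a}$ is the $L^a(\R^3)$ norm, and
\begin{equation}\label{flat}
\|f\|_{p,\p}=N_{p,\p}(|x|^{-\sigma}f).
\end{equation}
A ball $B$ of radius $R$, with any centre, meets $S_\rho$ in a set of area at most $4\pi R^2$, and only for $\rho$ in an interval of length $2R$. H\"older's inequality therefore gives
\begin{equation}\label{Holder}
N_{a,b}(f\one_B)\le8\pi R^{\frac1a+\frac2b-1-\sigma}N_{p,\p}(f\one_B),\qquad 1\le a\le p,\quad 1\le b\le\p .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $1<b<\infty$. For $1\le a\le b$ and $j\ge0$ we have
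\begin{equation}\label{tr1}
\|k_j*|f|\|_{L^b}\lesssim2^{j(\frac1a-\frac1b)}N_{a,b}(f).
\end{equation}
For $1<a<b$ we also have
\begin{equation}\label{tr2}
\sum_{j\ge0}\big(2^{-j(\frac1a-\frac1b)}\|k_j*|f|\|_{L^b}\big)^a\lesssim N_{a,b}(f)^a .
\end{equation}
\end{lemma}

\begin{proof}
The area bound gives $\int_{S_\rho}k_j(x-y)\,dS(x)\lesssim2^j$, uniformly in $y$ and $\rho$. Take $h\ge0$ with $\|h\|_{L^{b'}}=1$ and let $H(\rho):=\|k_j*h\|_{L^{b'}(S_\rho)}$. Since $(k_j*h)^{b'}\lesssim k_j*h^{b'}$, we have $\|H\|_{L^{b'}}\lesssim1$ and $\|H\|_{L^\infty}\lesssim2^{j/b'}$. Thus $\|H\|_{L^{a'}}\lesssim2^{j(1/a-1/b)}$, and \eqref{tr1} follows from
\[
\int(k_j*|f|)\,h=\int|f|\,(k_j*h)\le N_{a,b}(f)\|H\|_{L^{a'}} .
\]

For \eqref{tr2} we interpolate, as in \cite[Section 3]{DL}. Write $f=g(|x|)f_1$ with $g(\rho)=\|f\|_{L^b(S_\rho)}$ and $\|f_1\|_{L^b(S_\rho)}\le1$. Keeping $f_1$ fixed, consider the sublinear operator
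\[
g\mapsto\big(2^{j/b}\|k_j*|gf_1|\|_{L^b}\big)_{j\ge0},
\]
and give the point $j$ the mass $2^{-j}$. By \eqref{tr1} the $j$-th entry is $\lesssim2^{j/a}\|g\|_{L^a}$ for every $a\in[1,b]$. So the operator is of weak types $(1,1)$ and $(b,b)$, uniformly in $f_1$. The Marcinkiewicz theorem gives the strong type $(a,a)$ for $1<a<b$, which is \eqref{tr2}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

In this section constants depend only on $q$, and $0<t<2$. We write $u=v+w$, where $w$ is an approximate solution bounded by a function $\lambda\in L^2(0,2)$, and $v$ has small weighted energy. If $q=2$ we take $w$, $\lambda$ and the error $f$ below equal to zero and go directly to Section \ref{sub:energy}. Until then we assume $q>2$.

For a vector or matrix $y$ and $\Lambda>0$, let $T_\Lambda y$ be the projection of $y$ onto the Euclidean ball of radius $\Lambda$ centred at $0$. The map $T_\Lambda$ is $1$-Lipschitz, and
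\begin{equation}\label{trunc}
|T_\Lambda g|\le\min(\Lambda,|g|),\qquad \|g-T_\Lambda g\|_{L^2_\omega}\le\Lambda^{1-q/2}\|g\|_{L^q_\omega}^{q/2}.
\end{equation}

\subsection{Splitting the datum}

Let $d_0:=\e$ and $d_j:=2^{-j(1-2/q)}\|\Delta_ju_0\|_{L^q_\omega}$ for $j\ge1$. Fix $0<\eta<\min(\frac1q,\frac12-\frac1q)$. We use a frequency envelope in the sense of Tao \cite{Tao}:
\[
\gamma(t):=\sum_{j\ge0}d_j\min\big(4^jt,(4^jt)^{-1}\big)^\eta .
\]
From the definition and the Cauchy--Schwarz inequality,
\begin{equation}\label{env}
\gamma(s)\le\max\Big(\frac st,\frac ts\Big)^\eta\gamma(t),\qquad \sup\gamma\lesssim\e,\qquad\int_0^\infty\gamma^2\,\frac{dt}t\lesssim\e^2 .
\end{equation}
Put $c_j:=\gamma(4^{-j})\ge d_j$ and
\[
w_0:=\sum_{j\ge1}\tD_j\PP\,T_{2^jc_j}\Delta_ju_0 .
\]
By Plancherel's theorem $w_0$ is a divergence free field in $L^2$. Since $\PP u_0=u_0$,
\[
v_0:=u_0-w_0=\Delta_0u_0+\sum_{j\ge1}\tD_j\PP\big(\Delta_ju_0-T_{2^jc_j}\Delta_ju_0\big).
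\]
By \eqref{trunc}, the $j$-th bracket has $L^2_\omega$ norm at most $c_j^{1-q/2}d_j^{q/2}\le d_j$. Hence \eqref{orth} gives
\begin{equation}\label{v0}
\|v_0\|_{L^2_\omega}\lesssim\e .
\end{equation}

Write $\|g\|_{(t)}:=\max(\|g\|_{L^\infty},t^{-1/q}\|g\|_{L^q_\omega})$ and $\tau_j:=4^jt$. Lemma \ref{lem:LP}, \eqref{trunc} and \eqref{env} yield
\begin{equation}\label{lin}
\begin{split}
\|e^{t\Delta}w_0\|_{(t)}&\lesssim\sum_{j\ge1}e^{-c\tau_j}2^jc_j(1+\tau_j^{-1/q})\\
&\le\frac{\gamma(t)}{\sqrt t}\sum_{j\ge1}e^{-c\tau_j}\tau_j^{1/2}(1+\tau_j^{-1/q})\max(\tau_j,\tau_j^{-1})^\eta\lesssim\frac{\gamma(t)}{\sqrt t}.
\end{split}
\end{equation}
In the last step we used $\eta<\frac12-\frac1q$.

\subsection{An approximate solution}

Let $\lambda(t):=K\gamma(t)/\sqrt t$, with $K$ to be chosen. The set
\[
\mathcal X:=\{w\in L^\infty(0,2;L^2):\ \|w(t)\|_{(t)}\le\lambda(t)\text{ for a.e. }t\}
\]
is closed in $L^\infty(0,2;L^2)$ by Fatou's lemma. By Lemma \ref{lem:LP} there is $C_0$ such that, for $w\in\mathcal X$,
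\begin{equation}\label{ww}
\|\Delta_j(w\otimes w)(s)\|_{L^\infty}\le C_0\lambda(s)^2,\qquad\|\Delta_j(w\otimes w)(s)\|_{L^q_\omega}\le C_0s^{1/q}\lambda(s)^2 .
\end{equation}
We truncate these pieces at the height $\Lambda_j(s):=C_0(4^js)^{1/q}\lambda(s)^2$, setting
\[
G_j(w):=T_{\Lambda_j}\Delta_j(w\otimes w),\qquad G(w):=\sum_{j\ge0}\tD_jG_j(w).
\]
We look for a fixed point of
\[
\Phi w(t):=e^{t\Delta}w_0-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot G(w)(s)\,ds .
\]

By \eqref{trunc} and \eqref{ww}, $\|G_j(w)(s)\|_{(t)}\lesssim(4^{j/q}+t^{-1/q})s^{1/q}\lambda(s)^2$. By \eqref{env}, $\lambda(s)^2\lesssim K^2\e\gamma(t)(t/s)^\eta s^{-1}$ for $s<t$. So Lemma \ref{lem:LP} bounds the $\|\cdot\|_{(t)}$ norm of the integral by a constant times
\[
\begin{split}
\int_0^t\sum_{j\ge0}2^je^{-c4^j(t-s)}&(4^{j/q}+t^{-1/q})s^{1/q}\lambda(s)^2\,ds\\
&\lesssim K^2\e\gamma(t)\,t^\eta\int_0^t(t-s)^{-\frac12-\frac1q}s^{\frac1q-\eta-1}ds\lesssim K^2\e\frac{\gamma(t)}{\sqrt t}.
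\end{split}
\]
The last integral converges because $q>2$ and $\eta<1/q$. With \eqref{lin} we get $\|\Phi w(t)\|_{(t)}\le C_1(1+K^2\e)\gamma(t)/\sqrt t$, where $C_1$ does not depend on $K$. We fix $K=2C_1$ and require $K^2\e\le1$. Then $\|\Phi w(t)\|_{(t)}\le\lambda(t)$, and
\begin{equation}\label{lambda}
\lambda(t)\lesssim\e t^{-1/2},\qquad\int_0^2\lambda^2\,dt\lesssim\e^2 .
\end{equation}

Let $w,\bar w\in\mathcal X$. Plancherel's theorem and the Lipschitz property of $T_\Lambda$ give
\[
\|G(w)-G(\bar w)\|_{L^2}\lesssim\|w\otimes w-\bar w\otimes\bar w\|_{L^2}\le2\lambda\|w-\bar w\|_{L^2}.
\]
Since $\int_0^t(t-s)^{-1/2}\lambda(s)\,ds\lesssim\e$, we obtain $\|\Phi w-\Phi\bar w\|_{L^\infty_tL^2_x}\lesssim\e\|w-\bar w\|_{L^\infty_tL^2_x}$. Also $\Phi0=e^{t\Delta}w_0\in L^\infty_tL^2_x$. Thus $\Phi$ is a contraction of $\mathcal X$ for small $\e$.

Let $w$ be its fixed point. Then $G(w)\in L^2((0,2)\times\R^3)$. By the energy estimate for the heat equation, $w\in C([0,2];L^2)\cap L^2(0,2;H^1)$. It is divergence free and solves
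\begin{equation}\label{weq}
\partial_tw+(w\cdot\nabla)w-\Delta w+\nabla P_w=f,\qquad P_w:=R\otimes R\,(w\otimes w),
\end{equation}
where
\[
f:=\sum_{j\ge0}\tD_j\PP\nabla\cdot\big(\Delta_j(w\otimes w)-G_j(w)\big).
\]
By \eqref{ww}, the $j$-th bracket vanishes at time $s$ if $4^js\ge1$. Otherwise, by \eqref{trunc}, its $L^2_\omega$ norm is at most
\[
\Lambda_j^{1-q/2}\big(C_0s^{1/q}\lambda^2\big)^{q/2}=C_02^{-j}(4^js)^{1/q}\lambda^2 .
\]
Using Lemma \ref{lem:LP} once more, we conclude that
\begin{equation}\label{force}
\|f(s)\|_{L^2_\omega}\lesssim\lambda(s)^2\sum_{j:\,4^js<1}(4^js)^{1/q}\lesssim\lambda(s)^2 .
\end{equation}

\subsection{The energy of the remainder}\label{sub:energy}

Let $0\le\phi\in C_c^\infty(\R^3)$. From \eqref{NS} and \eqref{weq} we have
\begin{equation}\label{cross}
\begin{split}
\Big[\int u\cdot w\,\phi\Big]_0^t+2\int_0^t\!\!\int\nabla u:\nabla w\,\phi
=\int_0^t\!\!\int&u\cdot w\,\Delta\phi+(Pw+P_wu)\cdot\nabla\phi\\
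&+\big(f\cdot u-w\cdot(u\cdot\nabla)u-u\cdot(w\cdot\nabla)w\big)\phi .
\end{split}
\end{equation}
To justify this, mollify both equations in $x$ and differentiate the product. One can pass to the limit because $u,w\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^3_{t,x}$, $P,P_w\in L^{3/2}_{t,x}$, $w\in L^2_tL^\infty_x$ and $f\in L^1_tL^2_\omega$. In the same way, $w$ satisfies \eqref{LEI} as an equality, with the extra term $2\int_0^t\int f\cdot w\,\phi$ on the right.

We add this equality to \eqref{LEI} and subtract twice \eqref{cross}. Integrating by parts at a.e.\ fixed time, we find that $v:=u-w$ and $Q:=P-P_w$ satisfy
\begin{equation}\label{rel}
\begin{split}
\Big[\int|v|^2\phi\Big]_0^t+2\int_0^t\!\!\int|\nabla v|^2\phi\le\int_0^t\!\!\int&|v|^2\Delta\phi+\big(|v|^2u+2Qv+2(v\cdot w)v\big)\cdot\nabla\phi\\
&+2\phi\,w\cdot(v\cdot\nabla)v-2\phi\,f\cdot v .
\end{split}
\end{equation}
By dominated convergence we may take $\phi=\omega$. Note that $|\nabla\omega|\le2\omega^{3/2}$ and $|\Delta\omega|\lesssim\omega$.

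Let $E:=\|v\|_{L^2_\omega}^2$, $F:=\|\nabla v\|^2_{L^2_\omega}$ and $z:=\omega^{1/2}v$. Then $\|z\|_{L^2}^2=E$ and, by Sobolev's inequality, $\|z\|_{L^6}^2\lesssim E+F$. Split $Q=Q_1+Q_2$, where
\[
Q_1:=R\otimes R\,(v\otimes v),\qquad Q_2:=R\otimes R\,(v\otimes w+w\otimes v).
\]
As in \cite{FL}, we use \eqref{Riesz} with $(\beta,r)=(1,\frac65)$ to get
\[
\int\omega^{3/2}(|v|^2+|Q_1|)|v|\lesssim\|z\|_{L^{12/5}}^2\|z\|_{L^6}\lesssim E^{3/4}(E+F)^{3/4}.
\]
With $(\beta,r)=(\frac12,2)$ we get
\[
\int\omega^{3/2}(|v||w|+|Q_2|)|v|\lesssim\lambda E .
\]
By \eqref{force}, the space integrals of the last two terms in \eqref{rel} are $\lesssim\lambda E^{1/2}F^{1/2}+\lambda^2E^{1/2}$. Young's inequality then bounds the whole space integral on the right of \eqref{rel} by
\[
F+C\big((1+\lambda^2)E+E^3+\lambda^2\big).
\]
In view of \eqref{v0} and \eqref{lambda},
\[
E(t)+\int_0^tF\le Y(t):=C\e^2+C\int_0^t\big((1+\lambda^2)E+E^3\big)\,ds .
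\]
The function $Y$ is absolutely continuous, and $Y'\le C(2+\lambda^2)Y$ as long as $Y\le1$. For small $\e$, Gronwall's lemma shows that $Y\lesssim\e^2$ on all of $(0,2)$. Therefore
\begin{equation}\label{energy}
\sup_{0<t<2}E(t)+\int_0^2F\,dt\lesssim\e^2 .
\end{equation}

\subsection{Conclusion of the proof}

For $t\ge\frac18$ we have $|w|\lesssim\e$. Moreover $\|z\|_{L^3}^3\lesssim E^{3/4}(E+F)^{3/4}$. Thus \eqref{energy} gives
\[
\int_{1/8}^{9/8}\int_{B(0,2)}|u|^3\lesssim\e^3 .
\]
Write $P=P_1+P_2$ with $P_1:=R\otimes R\,(\one_{B(0,2)}u\otimes u)$. The Calder\'on--Zygmund inequality gives $\int_{1/8}^{9/8}\int|P_1|^{3/2}\lesssim\e^3$. The function $P_0(t):=P_2(t,0)$ is bounded, and for $|x|<1$, $\frac18<t<\frac98$,
\[
|P_2(t,x)-P_0(t)|\lesssim\int_{|y|>2}\frac{|u(t,y)|^2}{|y|^4}\,dy\lesssim E(t)+\lambda(t)^2\lesssim\e^2 .
\]
The theorem now follows from Lemma \ref{lem:CKN}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

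Let $p_0:=\min(p,2)$ and $q_0:=p_0'=\max(2,p')$, so that $q_0\le\p$. We measure the datum on balls by the scale invariant quantity
\[
D(x,R):=R^{-\sigma}N_{p,\p}(u_0\one_{B(x,R)}).
\]
Since $\sigma\ge0$, \eqref{flat} implies
\begin{equation}\label{D}
D(x,R)\le\Big(1+\frac{|x|}R\Big)^\sigma\|u_0\one_{B(x,R)}\|_{p,\p}.
\end{equation}
We also set
\[
\mathcal D(t,x):=\sum_{l\ge0}2^{-l/q_0}D(x,2^l\sqrt t).
\]

\subsection{A pointwise criterion}

\begin{lemma}\label{lem:point}
There are $\delta_*,C_*>0$, depending only on $p$, with the following property. If $0<\e'\le\delta_*$ and $\mathcal D(t_0,x_0)\le\e'$, then $|u|\le C_*\e'/\sqrt{t_0}$ a.e.\ near $(t_0,x_0)$.
\end{lemma}

\begin{proof}
By scaling we may assume $t_0=1$. By Theorem \ref{thm:crit} it suffices to prove
\begin{equation}\label{embed}
\|u_0(x_0+\cdot)\|_{\B_{q_0}}\lesssim\mathcal D(1,x_0).
\end{equation}
Let $\omega_0:=\omega(\cdot-x_0)$ and $2\le b\le\p$. We have $\omega_0^{1/b}\lesssim\sum_{l\ge0}2^{-2l/b}\one_{B(x_0,2^l)}$, so \eqref{Holder} gives
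\begin{equation}\label{weighted}
N_{p_0,b}(\omega_0^{1/b}u_0)\lesssim\sum_{l\ge0}2^{-2l/b}\,2^{l(\frac1{p_0}+\frac2b-1)}D(x_0,2^l)=\mathcal D(1,x_0),
\end{equation}
with an absolute constant. If $p\ge2$, the case $b=2$ is \eqref{embed}.

Suppose $p<2$. We have $\omega_0(x)^{1/b}\lesssim(1+|x-y|)\,\omega_0(y)^{1/b}$, and the kernel of $\Delta_j$ is $O(2^{3j}(1+2^j|x|)^{-5})$. Hence
\begin{equation}\label{Peetre}
\omega_0^{1/b}|\Delta_ju_0|\lesssim k_j*(\omega_0^{1/b}|u_0|),\qquad j\ge0 .
\end{equation}
The term $j=0$ in \eqref{embed} is bounded by \eqref{tr1} with $(a,b)=(p,2)$ and \eqref{weighted}. The other terms are bounded by \eqref{tr2} with $(a,b)=(p,q_0)$ and \eqref{weighted}, since $\frac1p-\frac1{q_0}=1-\frac2{q_0}$ and $\ell^p\subset\ell^2$.
\end{proof}

By \eqref{D} we have $\mathcal D(t,x)\lesssim\e(1+|x|/\sqrt t)^\sigma$, with a constant depending only on $p$. Lemma \ref{lem:point} therefore proves part (1).

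\subsection{Covering the singular set}

Now let $\sigma>0$, which forces $p<\infty$. Constants may depend on $p$ and $\p$. Put $\beta:=1/(2q_0)$. If $(t,x)$ is singular then $\mathcal D(t,x)>\delta_*$. Comparing with a geometric series, we can choose a radius $R\ge\sqrt t$ such that
\begin{equation}\label{bad}
D(x,R)>(1-2^{-\beta})\,\delta_*\,(R/\sqrt t)^\beta .
\end{equation}
Let $n$ be the integer with $(t,x)\in A_n$.

\smallskip
\emph{First case: $R>|x|/10$.} Define
\[
\e_l:=\|u_0\one_{\{2^{l-1}\le|y|<2^l\}}\|_{p,\p},\qquad e_n:=\sup_{k\ge n}2^{-\beta(k-n)}D(0,2^k).
\]
We have $\sum_l\e_l^p\le\e^p$ and, by \eqref{flat}, $D(0,2^k)\le\sum_{l\le k}2^{-\sigma(k-l)}\e_l$. Young's inequality for sequences gives $\sum_ne_n^p\lesssim\e^p$.

Choose $k$ with $11R\le2^k<22R$. Then $k\ge n$, $B(x,R)\subset B(0,2^k)$ and $R/\sqrt t\ge2^{k-n}/44$. So \eqref{bad} implies $e_n\ge c$ for a fixed $c>0$. Thus $n$ belongs to $\mathcal N:=\{n:e_n\ge c\}$, and $\#\mathcal N\lesssim\e^p$.

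\smallskip
\emph{Second case: $R\le|x|/10$.} By \eqref{bad} and \eqref{D},
\begin{equation}\label{badball}
(R/|x|)^\sigma\lesssim\|u_0\one_{B(x,R)}\|_{p,\p}.
\end{equation}
Moreover $B(x,R)\subset\{2^{n-1}<|y|<2^{n+2}\}$. For each $n$, Vitali's lemma selects among these balls a countable disjoint family $B(x_i,R_i)$ such that each of the original balls lies in some $B(x_i,5R_i)$. Put $r_i:=5R_i\le|x_i|/2$. Since $\sqrt t\le R$, the cylinders $(0,r_i^2]\times B(x_i,r_i)$ cover all singular points of the second case.

For pairwise disjoint sets $E_i$ we have
\begin{equation}\label{lower}
\sum_i\|u_0\one_{E_i}\|^m_{p,\p}\le\|u_0\|_{p,\p}^m .
\end{equation}
Indeed, since $m\ge p$, Minkowski's inequality moves the $\ell^m$ norm inside the radial integral. Since $m\ge\p$, the $\ell^m$ norm of $(\|u_0\one_{E_i}\|_{L^{\p}(S_\rho)})_i$ is at most $\|u_0\|_{L^{\p}(S_\rho)}$.

The selected balls with $n$ in a fixed residue class modulo $3$ are pairwise disjoint. So \eqref{badball} and \eqref{lower} give the second bound in \eqref{cover}. \qed

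\subsection{Proof of Corollary \ref{cor}}

Let $g(\rho):=\|u_0(\rho\,\cdot)\|_{L^{\p}(\mathbb S^2)}$. By H\"older's inequality,
\[
\|u_0\|_{2,\p}=\|g\|_{L^2(\rho d\rho)}\le\|g\|_{L^{\p/2}(\rho d\rho)}^{\p/2-1}\|g\|_{L^{\p}(\rho d\rho)}^{2-\p/2}=[u_0]_{\p}.
\]
For $p=2$ we have $\sigma=\frac{4-\p}{2\p}\in(0,\frac12]$, and $\alpha=(\delta/\e)^{2/\sigma}\ge1$. On $\Pi_\alpha$,
\[
\e(1+|x|/\sqrt t)^\sigma\le\e(2\sqrt\alpha)^\sigma\le2\delta .
\]
So it suffices to take for $\delta$ half of the constant in \eqref{region} for $p=2$.

For $\p>2$ one computes $\theta_1^{1-2\sigma}\theta_2^{2\sigma}=1$. Hence \eqref{DLhyp} implies $[u_0]_{\p}\le\delta e^{-8\sigma M^2}$, and for $\p=2$ this bound is immediate. It gives $\alpha=e^{16M^2}$. \qed

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

We keep $p_0,q_0,\beta$ from Section \ref{sec:main} and set $q:=\p>q_0$. Suppose the theorem fails. After rescaling, there are solutions $u^n$ with $\|u_0^n\|_{p,\p}\le A$ and $e^{\Delta}u_0^n\to0$ on $B(0,1)$, which are singular at points $(1,x_n)$ with $|x_n|^2<\alpha$. The weights $\omega(\cdot-x_n)$ are uniformly comparable to $\omega$. To contradict Theorem \ref{thm:crit}, it is therefore enough to show that $\|u_0^n\|_{\B_q}\to0$ along a subsequence.

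By \eqref{Holder} and \eqref{D}, $\|u_0^n\|_{L^{p_0}(B(0,R))}\lesssim AR^{3/p_0-1}$ for all $R$. So a subsequence converges, weakly in $L^{p_0}_{loc}$ and in the sense of tempered distributions, to some $g$. The function $e^\Delta g$ is real analytic and vanishes on $B(0,1)$, whence $g=0$. It follows that, for each $j$, $\Delta_ju_0^n\to0$ pointwise and boundedly on compact sets.

Let $b\in\{2,q\}$ and $x_0=0$. We repeat the proofs of \eqref{weighted} and \eqref{Peetre} with the weight $(1+|x|)^\beta\omega^{1/b}$. This is possible since $\beta<1/q_0$ and $|\beta-2/b|\le1$. With \eqref{tr1} we obtain
\[
\|(1+|x|)^\beta\Delta_ju_0^n\|_{L^b_\omega}\lesssim2^{j(\frac1{p_0}-\frac1b)}A .
\]
This controls the contribution of large $|x|$ uniformly in $n$, so $\|\Delta_ju_0^n\|_{L^b_\omega}\to0$ for each $j$. It also gives
\[
2^{-j(1-2/q)}\|\Delta_ju_0^n\|_{L^q_\omega}\lesssim2^{-j(\frac1{q_0}-\frac1q)}A .
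\]
By dominated convergence in $j$, $\|u_0^n\|_{\B_q}\to0$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{A travelling vortex ring}

Let $\mu_0(x)=h(|x|^2)$, where $0\ne h\in C_c^\infty([0,\infty))$ is nonincreasing, and let $\varphi:=\PP(\mu_0e_3)$. This field is smooth and axisymmetric without swirl. It satisfies
\[
|\varphi|\lesssim(1+|x|)^{-3},\qquad \nabla\times\varphi=-2h'(|x|^2)(-x_2,x_1,0).
\]
Let $U$ solve the Navier--Stokes equation with viscosity $\nu\in(0,1)$ and datum $\varphi$, and put $\varrho:=(x_1^2+x_2^2)^{1/2}$. We use the following classical facts (\cite{Lad,UY}; see also \cite{GS}). The solution is global and smooth, and it satisfies the energy identity. Its vorticity decays rapidly and has the form $\Omega=\xi\,(-x_2,x_1,0)$. By the maximum principle and the conservation of impulse,
\begin{equation}\label{axi}
0\le\xi\le\|\xi(0)\|_{L^\infty},\qquad\int\varrho^2\xi\,dx\ \text{ is constant in time}.
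\end{equation}

The next proof localizes the classical moment identity for vortex rings \cite[\S162]{Lamb}.

\begin{lemma}\label{lem:ring}
There is $c>0$ such that, for all small $\nu$, there is a point with $t_*\ge c/\nu$, $|x_*|\ge c/\nu$ and $|U(t_*,x_*)|\ge c$.
\end{lemma}

\begin{proof}
All constants are independent of $\nu$. Let $E(t):=\|U(t)\|_{L^2}^2$. By \eqref{axi}, $\|\nabla U\|_{L^2}^2=\int\varrho^2\xi^2\lesssim1$. Hence $E(t)\ge E(0)/2$ for $t\le T:=c_0/\nu$, with a suitable $c_0>0$.

Since $U=\nabla\times(-\Delta)^{-1}\Omega$ and $\Omega_3=0$, we have $\int U_1^2+U_2^2=\langle-\partial_3^2\Delta^{-2}\Omega,\Omega\rangle$. The kernel of $-\partial_3^2\Delta^{-2}$ is $\frac1{8\pi}(|x|^{-1}-x_3^2|x|^{-3})$, so
\[
\int U_1^2+U_2^2=\frac E2-\frac1{8\pi}\iint\frac{(x_3-y_3)^2}{|x-y|^3}\,\Omega(x)\cdot\Omega(y)\,dx\,dy .
\]
Let $\vartheta$ be the difference of the azimuthal angles of $x$ and $y$. Then $\Omega(x)\cdot\Omega(y)$ is $\cos\vartheta$ times a nonnegative factor independent of the angles, while $|x-y|^{-3}$ increases with $\cos\vartheta$. So the double integral is nonnegative, and
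\begin{equation}\label{aniso}
\int2U_3^2-U_1^2-U_2^2\ge\frac{E(t)}2\ge\frac{E(0)}4,\qquad t\le T.
\end{equation}

Next, let $\mu:=\int_\varrho^\infty s\,\xi(t,s,x_3)\,ds\ge0$. Then $\nabla\times(\mu e_3)=\Omega$, so $U=\PP(\mu e_3)$. Moreover $\|\mu\|_{L^1}=\frac12\int\varrho^2\xi\lesssim1$. Since $\PP$ is of weak type $(1,1)$, we get $|\{|U|>s\}|\lesssim1/s$, and therefore
\begin{equation}\label{smallU}
\int_{\{|U|\le\zeta\}}|U|^2\,dx\lesssim\zeta\qquad\text{for all }\zeta>0 .
\end{equation}

Take $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, take $L\le1/\nu$, and set
\[
V:=\nabla\times\big(\chi(x/L)\,x_3\,(-x_2,x_1,0)\big).
\]
Then $V=(-x_1,-x_2,2x_3)$ on $B(0,L)$, $|\nabla V|\lesssim1$ and $\|\Delta V\|_{L^2}\lesssim L^{1/2}$. By \eqref{axi},
\begin{equation}\label{moment}
\Big|\int U\cdot V\Big|=\Big|\int\chi(x/L)\,x_3\,\varrho^2\xi\Big|\lesssim L .
\end{equation}
Suppose that $|U|\le\zeta$ for all $|x|\ge L$ and $T/2\le t\le T$. For these times, \eqref{aniso} and \eqref{smallU} give
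\[
\frac d{dt}\int U\cdot V=\int\sum_{i,j}U_iU_j\partial_jV_i+\nu\int U\cdot\Delta V\ge\frac{E(0)}4-C\zeta-C\nu^{1/2}.
\]
Fix $\zeta$ so small that the right side is at least $E(0)/8$ for all small $\nu$. Integrating and using \eqref{moment}, we find $T\lesssim L$. This is false for $L=c_1/\nu$ with $c_1$ small enough, which proves the lemma.
\end{proof}

\subsection{Translated data}

The following computation extends the one in \cite[Section 1]{DL}.

\begin{lemma}\label{lem:transl}
Let $|\psi|\lesssim(1+|x|)^{-3}$ and $y\ne0$. If $1\le p,\p\le\infty$ and $0\le\tau\le\min(\sigma,\frac32)$, then $\|\psi(\cdot-y)\|_{p,\p}\lesssim|y|^{-\tau}$. If $\p\in[2,4)$, then $[\psi(\cdot-y)]_{\p}\lesssim|y|^{-(4-\p)/(2\p)}$. The constants depend only on $\psi$.
\end{lemma}

\begin{proof}
We have $|\psi(\cdot-y)|\lesssim\sum_RR^{-3}\one_{B(y,R)}$, where $R=1,2,4,\dots$. Let $B=B(y,R)$. If $R\le|y|/2$, then \eqref{flat} gives $\|\one_B\|_{p,\p}\lesssim R(R/|y|)^\sigma$. Otherwise $B\subset B(0,3R)$ and $\|\one_B\|_{p,\p}\lesssim R$. In both cases $\|\one_B\|_{p,\p}\lesssim R^{1+\tau}|y|^{-\tau}$, and summing in $R$ proves the first claim. The second follows in the same way from
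\[
\||x|^{-2/\p}\one_B\|_{L^{\p/2}_{|x|}L^{\p}_\theta}=N_{\p/2,\p}(\one_B)\lesssim R^{4/\p},\qquad\||x|^{-1/\p}\one_B\|_{L^{\p}}\lesssim(R^3/|y|)^{1/\p}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

The field $u^\nu(t,x):=\nu^{-1}U(t/\nu,x+x_*)$ is a global smooth solution of \eqref{NS}. By Lemma \ref{lem:ring}, $\sqrt t\,|u^\nu(t,0)|\ge c^{3/2}/\nu$ at $t=\nu t_*$. If $\sigma>1$, Lemma \ref{lem:transl} with $\tau=\min(\sigma,\frac32)$ gives
\[
\|u^\nu(0)\|_{p,\p}\lesssim\nu^{\tau-1}\to0\qquad\text{as }\nu\to0 .
\]
Rescaling the time $\nu t_*$ to $1$ preserves this norm, and part (3) follows.

For part (1), fix $\nu$ with $c^{3/2}/\nu>K$. The same rescaling gives a global smooth solution $u$ with $|u(1,0)|>K$ and $|u_0|\lesssim(1+|x|)^{-3}$. For part (2), rescale and translate the given singular solution so that $(1,0)$ is singular; its datum keeps the same decay. In both cases consider $u(t,x-y)$ with $|y|=\sqrt\alpha/2$. The distinguished point becomes $(1,y)\in\Pi_\alpha$. Admissible pairs have $0\le\sigma\le\frac12$, so Lemma \ref{lem:transl} gives \eqref{sharp}. \qed

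\begin{remark}\label{rem:split}
If $\p<\max(2,p')$, there are divergence free test fields $f_h$ such that, as $h\to0$,
\[
\|f_h\|_{p,\p}\to0,\qquad\inf_g\Big(\|g\|_{L^2_\omega}+\|f_h-g\|_{\dot B^{-1}_{\infty,\infty}}\Big)\to\infty .
\]
Here $\|f\|_{\dot B^{-1}_{\infty,\infty}}=\sup_t\sqrt t\,\|e^{t\Delta}f\|_{L^\infty}$, a norm weaker than that of $BMO^{-1}$.

Let $K:=|\log h|$. If $\p<2$, take
\[
f_h:=Kh^{-1}\chi(x_3)\,\psi(x_1/h,x_2/h),
\]
where $0\ne\chi\in C_c^\infty(1,2)$ and $\psi\ne0$ is a divergence free planar test field. Then $\|f_h\|_{p,\p}\lesssim Kh^{2/\p-1}\to0$. If $\p<p'$, take
\[
f_h:=Kh^{-1}\psi\big((\varrho-1)/h,\,x_3/h\big)(-x_2,x_1,0),
\]
where $0\ne\psi\in C_c^\infty(\R^2)$ is scalar. Then $\|f_h\|_{p,\p}\lesssim Kh^{1/p+1/\p-1}\to0$.

In both cases $hf_h/K$, magnified by $1/h$ around the points of a fixed arc of the core curve, converges to a nonzero two-dimensional profile. Hence $|e^{h^2\Delta}f_h|\gtrsim K/h$ on a subset of $B(0,3)$ of measure $\simeq h^2$. Take the $L^2$ norm on this subset. Since $e^{h^2\Delta}$ is uniformly bounded on $L^2_\omega$, we obtain $K\lesssim\|g\|_{L^2_\omega}+\|f_h-g\|_{\dot B^{-1}_{\infty,\infty}}$ for every $g$.
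\end{remark}

\end{document}
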